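\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
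\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title[Homotopy fibers and the nilpotent cone]{Homotopy Fibers, Principal
Nilpotents and the Cohomology of the Nilpotent Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kostant, the centralizer $\g^e$ of a principal nilpotent
element in a semisimple Lie algebra of rank $r$ has as many invariants in a
representation $V$ of the adjoint group as a maximal torus $T$ does. We extend
this to all cohomological degrees:
$$\dim H^i(\g^e,V)=\binom ri\dim V^T .$$
More generally, we determine the coherent cohomology of every invariant open
subset of the nilpotent cone as a representation. From this we obtain the ranks
in the minimal free resolution of the intersection cohomology of every Schubert
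variety in a loop group. We also calculate, for all $n$ and $d$, the rational
cohomology of the homotopy fiber of $(\C P^d)^n\to BU(n)$, which Adem and
Reichstein had found for $d\ge n-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Borel's description of the cohomology of the flag manifold $U(n)/T$ rests on the
fact that $H^*(BT)$ is a free module over $H^*(BU(n))$. Freeness is lost when
$BT=(\C P^\infty)^n$ is cut down to $(\C P^d)^n$. Adem and Reichstein \cite{AR}
studied the resulting fibration
$$W(n,d)=U(n)\times_T(\mathbb S^{2d+1})^n\to(\C P^d)^n\to BU(n).$$
They showed that the kernel of the induced map in rational cohomology is
generated by a regular sequence of power sums. This was also proved in
\cite{CKW}, and Galetto \cite{Ga} later found generators in every
characteristic. Adem and Reichstein deduced that the rational cohomology of
$W(n,d)/\Sym_n$ is an exterior algebra on $n$ generators. They calculated the
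cohomology of $W(n,d)$ itself for $d\ge n-1$, which is exactly the range where
its Serre spectral sequence over $U(n)/T$ collapses. They also asked for
versions of their results for other compact Lie groups.

Here we remove the restriction on $d$, and we trace the answer to a property of
the nilpotent cone of an arbitrary reductive group.

\begin{thm}\label{thm.W}
Let $n,d\ge1$. Write $n=\mu_1+\dots+\mu_{d+1}$, where the $\mu_j$ are
non-negative integers differing by at most one. As a representation of $\Sym_n$,
the cohomology $H^*(W(n,d),\Q)$ is a sum of $2^n$ copies of the permutation
representation on $\Sym_n/(\Sym_{\mu_1}\times\dots\times\Sym_{\mu_{d+1}})$. In
particular
$$\dim H^*(W(n,d),\Q)=\frac{2^n\,n!}{\mu_1!\cdots\mu_{d+1}!}\,.$$
\end{thm}

The individual Betti numbers are given in Theorem~\ref{thm.poincare}.

The link with Lie theory is that $H^*((\C P^d)^n,\C)$ is the $n$-th tensor power
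of the standard representation of $\mathfrak{sl}_{d+1}$, and the power sums act
on it through the centralizer of a principal nilpotent element. In a complex
simple Lie algebra $\g$ of rank $r$, the centralizer $\g^e$ of a principal
nilpotent $e$ is an abelian subalgebra of dimension $r$. It is a limit of Cartan
subalgebras, and Kostant \cite{Ko} proved that the invariants in a
representation of the adjoint group do not jump in this limit. We show that none
of the cohomology groups jump.

\begin{thm}\label{thm.lie}
Let $V$ be a finite dimensional irreducible representation of $\g$. Let $\omega$
be the unique dominant weight of $V$ which is zero or minuscule, and $V_\omega$
its weight space. Then for every $i$,
$$\dim H^i(\g^e,V)=\binom ri\dim V_\omega\,.$$
\end{thm}

This has a topological form for every simple, simply connected compact Lie group
$K$. If $K$ has rank $r$, then $H^*(\Omega K,\Q)$ is a polynomial algebra on $r$
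generators. The affine Grassmannian $\Gr$ is a model for $\Omega K$. Its
Schubert varieties, the closures of the orbits of an Iwahori subgroup $I$, are
the natural finite dimensional truncations of $\Omega K$. For a Schubert variety
$X$, let $b(X)$ be the total dimension of the stalk of its intersection
cohomology complex at the base point $o$. This is the value at $1$ of a
Kazhdan--Lusztig polynomial.

\begin{thm}\label{thm.loop}
(a) For every Schubert variety $X\subset\Gr$, the $i$-th term of the minimal
free resolution of $IH^*(X,\Q)$ over $H^*(\Omega K,\Q)$ has rank
$\binom ri b(X)$.

\smallskip
(b) If $X$ is rationally smooth, then the kernel of
$H^*(\Omega K,\Q)\to H^*(X,\Q)$ is generated by a regular sequence, and the
rational cohomology of the homotopy fiber of $X\to\Omega K$ is an exterior
algebra on $r$ generators.

\smallskip
(c) Let $f\colon Y\to\Gr$ be an $I$-equivariant morphism from a smooth connected
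projective variety, for example a Bott--Samelson variety, and let $F$ be its
homotopy fiber. Then
$$\dim H^*(F,\Q)=2^r\dim H^*(f^{-1}(o),\Q).$$
\end{thm}

The source of all three results is the following theorem. Let $G$ be a connected
complex reductive group with maximal torus $T$. Let $\cN$ be the cone of
nilpotent elements of its Lie algebra, and $\fn\subset\cN$ the Lie algebra of a
maximal unipotent subgroup.

\begin{thm}\label{thm.cone}
For every $G$-stable open subset $U\subset\cN$ and every $i$, there is an
isomorphism of $G$-modules
$$H^i(U,\cO_U)\cong\C[G/T]\otimes H^i(U\cap\fn,\C).$$
The last factor is singular cohomology, with trivial $G$-action. More generally,
if $Z\subset\cN$ is $G$-stable and locally closed, then
$H^i_Z(\cN,\cO_\cN)\cong\C[G/T]\otimes H^i_{Z\cap\fn}(\fn,\C)$.
\end{thm}

For $U=\cN$ this is Kostant's isomorphism $\C[\cN]\cong\C[G/T]$. The idea of the
proof is to replace $\cO_\cN$ by the local cohomology of the ambient Lie algebra
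along $\cN$. This is a $D$-module, so Springer theory applies to it. A freeness
statement over the invariant polynomials then lets us return to $\cO_\cN$.

The case $i=0$ of Theorem~\ref{thm.lie} is due to Kostant \cite{Ko} for
$\omega=0$, and to Graham \cite{Gra} and Ginzburg \cite{Gi} in general. The case
$i=0$ of Theorem~\ref{thm.loop}(a) also goes back to Ginzburg. To our knowledge
the statements in higher degrees are new. The closest earlier work is of two
kinds. For Schubert varieties in \emph{finite} dimensional flag manifolds, the
analogue of Theorem~\ref{thm.loop}(a) is the freeness of the Hochschild homology
of Soergel bimodules, studied by Rasmussen \cite{Ra} and by Webster and
Williamson \cite{WW}. Our averaging argument in \S\ref{sect.loop} is modeled on
\cite{WW}, and the sheaves attached to exterior powers of the reflection
representation, which we meet in \S\ref{sect.graded}, were brought into that
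subject by Bezrukavnikov and Tolmachov \cite{BT}. Secondly, in type $A$ the
multiplicity spaces of equivariant $D$-modules on $\cN$ are modules over
rational Cherednik algebras \cite{CEE}. Etingof, Gorsky and Losev \cite{EGL}
proved that these modules are Cohen--Macaulay and found their characters. They
also computed the homology of a Koszul complex closely related to the one in
\S\ref{sect.bundles}. Thus Propositions~\ref{prop.free} and~\ref{prop.exterior}
have counterparts in their work in type $A$. We do not use these results.

Our method needs coefficients of characteristic zero. Also,
Theorem~\ref{thm.loop} extends \cite{AR} to other groups by way of loop spaces.
It does not solve the problem on the maps $(\C P^d)^n\to BK$ as literally stated
in \cite{AR}; for that problem we only add the cases in Remark~\ref{rem.sp}. We
leave the following question open.

\medskip
\noindent\textbf{Problem}: Is $H^*(W(n,d),\mathbb Z)$ torsion free for all $n$
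and $d$?

\medskip
The applications come first, in \S\ref{sect.bundles} and \S\ref{sect.loop}.
Theorem~\ref{thm.cone} is proved in \S\ref{sect.cone}, which does not depend on
those sections.

\section{Bundles and Koszul homology}\label{sect.bundles}

From now on cohomology has complex coefficients. This affects neither dimensions
nor representations of $\Sym_n$.

If $y_1,\dots,y_r$ are commuting operators on a vector space $M$, we write
$K(y;M)$ for their Koszul complex and
$$H_i(y;M)=\Tor_i^{\C[y_1,\dots,y_r]}(M,\C)$$
for its homology. In terms of the abelian Lie algebra $\fa$ with basis
$y_1,\dots,y_r$, this is $H_i(\fa,M)\cong H^{r-i}(\fa,M)$. So it makes no
difference whether Theorem~\ref{thm.lie} is stated for homology or for
cohomology. The next lemma is standard.

\begin{lem}\label{lem.model}
Let $E$ be a simply connected space of finite type whose cohomology is a
polynomial algebra on even dimensional classes $y_1,\dots,y_r$. Let $Y$ be a
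compact connected K\"ahler manifold, and $F$ the homotopy fiber of a map
$f\colon Y\to E$. Then $H^*(F)\cong H_*(y;H^*(Y))$. A class in $H_i$ of internal
degree $k$ lies in $H^{k-i}(F)$.
\end{lem}

\begin{proof}
The cohomology of $F$ is computed by
$\Omega^*(Y)\otimes\Lambda(u_1,\dots,u_r)$, where $du_i$ is a closed form
representing $f^*y_i$; see \cite[\S15]{FHT}. The result does not change if we
replace $\Omega^*(Y)$ by a quasi-isomorphic commutative differential algebra,
and the $du_i$ by any cocycles in the corresponding classes. By \cite{DGMS} we
may take this algebra to be $H^*(Y)$.
\end{proof}

Put $N=d+1$ and identify $\C^N$ with $\C[x]/(x^N)$. Multiplication by $x$ is a
principal nilpotent $e\in\mathfrak{sl}_N$, and its centralizer $\fa$ has basis
$e,e^2,\dots,e^d$. Let
$$M=H^*((\C P^d)^n)=\C[x_1,\dots,x_n]/(x_1^N,\dots,x_n^N)=(\C^N)^{\otimes n}.$$
The element $e^i\in\fa$ acts on $M$ as multiplication by
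$P_i=x_1^i+\dots+x_n^i$, and $H^*(BU(n))=\C[P_1,\dots,P_n]$. Let $u_i$ be an
exterior generator of homological degree $1$ and of the same internal degree as
$P_i$, fixed by $\Sym_n$.

\begin{prop}\label{prop.koszul}
There are $\Sym_n$-equivariant isomorphisms, compatible with the gradings,
\begin{gather*}
H^*(W(n,d))\cong H_*(P_1,\dots,P_n;M),\\
H_*(P_1,\dots,P_n;M)\otimes\Lambda(u_1,\dots,u_d)\cong
H_*(\fa,M)\otimes\Lambda(u_1,\dots,u_n).
\end{gather*}
\end{prop}

\begin{proof}
The first isomorphism is Lemma~\ref{lem.model}, but we must check equivariance.
The group $\Sym_n$ acts on the principal $U(n)$-bundle
$W(n,d)\to(\C P^d)^n$ by $\sigma[g,v]=[g\sigma^{-1},\sigma v]$. It preserves the
connection induced by the standard connections on the Hopf bundles. Send $x_j$
to the normalized curvature form of the $j$-th Hopf bundle, whose $N$-th power
is zero, and send $u_i$ to the Chern--Simons form of $P_i$. This is an
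equivariant quasi-isomorphism from $K(P_1,\dots,P_n;M)$ to the forms on
$W(n,d)$.

If $n\ge d$, then $P_{d+1},\dots,P_n$ act on $M$ by zero. If $n<d$, then
$P_{n+1},\dots,P_d$ lie in the ideal of the ring of symmetric polynomials
generated by $P_1,\dots,P_n$. In either case the longer of the two Koszul
complexes is the shorter one tensored with an exterior algebra on the additional
generators. This gives the second isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.W}]
By Schur--Weyl duality $M=\bigoplus_\lambda S^\lambda\otimes V(\lambda)$, where
the $S^\lambda$ and $V(\lambda)$ are irreducible representations of $\Sym_n$ and
$\mathfrak{sl}_N$. For each $V(\lambda)$ the weight $\omega$ is
$(\mu_1,\dots,\mu_N)$, arranged in decreasing order. By Theorem~\ref{thm.lie},
the $\Sym_n$-module $H_*(\fa,M)$ is a sum of $2^d$ copies of
$\bigoplus_\lambda S^\lambda\otimes V(\lambda)_\omega=M_\omega$. This weight
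space is the permutation representation in the statement. Now apply
Proposition~\ref{prop.koszul}.
\end{proof}

\begin{example}
The first case outside the range $d\ge n-1$ is $W(3,1)$. Here $e$ acts on $M$
with Jordan blocks of sizes $4,2,2$, and the Poincar\'e polynomial is
$$(1+t^3)(1+t^5)(1+2t^2+2t^5+t^7).$$
The total dimension is $24$, half that of the $E_2$ term of the Serre spectral
sequence over $U(3)/T$.
\end{example}

\begin{remark}\label{rem.sp}
Let $K=Sp(n)$ or $SO(2n+1)$ with its standard maximal torus, and let $d=2d'+1$
be odd. Then $H^*(BK)$ consists of the symmetric polynomials in the $x_j^2$. As
a module over it, $M$ is a sum of $2^n$ copies of
$\C[x_1^2,\dots,x_n^2]/(x_1^{2(d'+1)},\dots,x_n^{2(d'+1)})$. By
Lemma~\ref{lem.model}, the cohomology of the homotopy fiber of
$(\C P^d)^n\to BK$ is a sum of $2^n$ regraded copies of $H^*(W(n,d'))$.
\end{remark}

\section{Loop groups and Schubert varieties}\label{sect.loop}

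In this section we deduce Theorems~\ref{thm.loop} and~\ref{thm.lie} from the
case $\omega=0$ of Theorem~\ref{thm.lie}, which is Corollary~\ref{cor.adjoint}
below.

Let $H$ be the complexification of $K$, so that
$\Gr=H(\!(z)\!)/H[\![z]\!]$. The Iwahori subgroup $I\subset H[\![z]\!]$ is the
preimage of a Borel subgroup $B_H$, with maximal torus $T_H$ and Weyl group $W$.
The affine Grassmannian $\Gr_{\rm ad}$ of the adjoint group $H_{\rm ad}$ has
$\Gr$ as its neutral component. Its $T_H$-fixed points are the points
$z^\lambda$, where $\lambda$ is a weight of the Langlands dual Lie algebra $\g$.
Each irreducible representation $V$ of $\g$ corresponds to the closure $X_V$ of
an $H[\![z]\!]$-orbit in $\Gr_{\rm ad}$, and $X_V\subset\Gr$ if and only if
$\omega=0$. We use two facts.

\smallskip
(G1) The cohomology ring of the component containing $X_V$ is isomorphic to the
enveloping algebra of $\g^e$, compatibly with augmentations, in such a way that
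$IH^*(X_V)\cong V$ as modules \cite{Gi,YZ}.

\smallskip
(G2) The stalk at $z^\lambda$ of the intersection cohomology complex $IC(X_V)$
has total dimension $\dim V_\lambda$ \cite{Lu1}.

\smallskip
Together with Corollary~\ref{cor.adjoint}, these show that
\begin{equation}\label{e.spherical}
\dim\Tor_i^{H^*(\Gr)}(H^*(\Gr,\cF'),\C)=\binom ri\dim H^*(\cF'_o)
\end{equation}
whenever $\cF'$ is a finite sum of shifts of complexes $IC(X_V)$ on $\Gr$.

\begin{proof}[Proof of Theorem~\ref{thm.loop}]
(a) Let $\cF=IC(X)$ and $b=b(X)$. Put $S=H^*(BT_H)$, so that $S^W=H^*(BH)$. The
stalks of $\cF$ and its global cohomology are concentrated in degrees of one
parity \cite{KL}. Hence
$$Q=H^*_{B_H}(\Gr,\cF)$$
is a finitely generated free $S$-module with $Q\otimes_S\C=IH^*(X)$. Lift
polynomial generators of $H^*(\Gr)$ to classes $y_1,\dots,y_r\in H^*_H(\Gr)$.
Since $H$ fixes $o$, we may choose them to restrict to zero at $o$. Then
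$$\mathbf K=K(y;Q)$$
is a bounded complex of finitely generated graded free $S$-modules, and we must
calculate the homology of $\mathbf K\otimes_S\C$.

\smallskip
{\bf Step 1.} \emph{The $S$-module $H_i(\mathbf K)$ has rank $\binom rib$.}
By the localization theorem \cite{GKM}, over the fraction field of $S$ the
module $Q$ becomes the sum of the equivariant stalks of $\cF$ at the points
$z^\lambda$. On each summand $y_i$ acts by the scalar
$y_i|_{z^\lambda}\in S$. The generator of degree $2$ is a multiple of the
equivariant Chern class of the determinant line bundle. Its restriction to
$z^\lambda$ is a nonzero multiple of the linear form $(\lambda,\cdot)$ given by
the Killing form. So the summands with $\lambda\ne0$ have acyclic Koszul
complexes. The summand at $o$ has rank $b$, and all the $y_i$ act on it by zero.

\smallskip
{\bf Step 2.} \emph{The space $H_i(\mathbf K\otimes_{S^W}\C)$ has dimension
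$|W|\binom rib$.} Consider the proper map
$$a\colon H\times_{B_H}X=H[\![z]\!]\times_IX\to\Gr,$$
and let $\cF'$ be the direct image of the intersection cohomology complex of the
source. It is $H[\![z]\!]$-equivariant, so by the decomposition theorem it is a
finite sum of shifts of complexes $IC(X_V)$. Up to a shift,
$Q=H^*_H(\Gr,\cF')$ as a module over $H^*_H(\Gr)$. Since $Q$ is free over $S^W$,
we get $Q\otimes_{S^W}\C=H^*(\Gr,\cF')$. The fiber $a^{-1}(o)$ is $H/B_H$, so by
parity $H^*(\cF'_o)$ has dimension $|W|\,b$. Now apply \eqref{e.spherical}.

\smallskip
{\bf Step 3.} Regard $\mathbf K$ as a complex of free $S^W$-modules, and replace
it by a homotopy equivalent minimal one. By Step 2, the $i$-th term of the
minimal complex has rank $|W|\binom rib$. By Step 1, so does its $i$-th
homology. Hence its differential vanishes, and $H_i(\mathbf K)$ is free over
$S^W$. It is therefore a graded maximal Cohen--Macaulay module over the
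polynomial ring $S$, that is, a free $S$-module. It follows that
$H_i(\mathbf K\otimes_S\C)=H_i(\mathbf K)\otimes_S\C$, which has dimension
$\binom rib$.

\smallskip
(b) Here $IH^*(X)=H^*(X)$ and $b(X)=1$. The map $H^*(\Gr)\to H^*(X)$ is onto,
because $X$ is a subcomplex of a complex with only even dimensional cells. By
part (a) with $i=1$, its kernel has $r$ generators. They form a regular
sequence, since the quotient is finite dimensional. The statement on the
homotopy fiber now follows from \cite[Theorem 3.2]{AR}.

\smallskip
(c) By the decomposition theorem $Rf_*\C$ is a sum of shifts of complexes
$IC(X)$ of Schubert varieties. Its stalk at $o$ is $H^*(f^{-1}(o))$. Combine
part (a) with Lemma~\ref{lem.model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lie}]
There is an element of $H_{\rm ad}(\!(z)\!)$ which normalizes the Iwahori
subgroup and carries $\Gr$ to the component containing $X_V$; it represents an
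element of length zero in the extended affine Weyl group. It takes some Schubert
variety $X\subset\Gr$ to $X_V$, and it takes $o$ to $z^\lambda$ for some
$\lambda\in W\omega$. By (G2) we have $b(X)=\dim V_\omega$. The result follows
from (G1) and Theorem~\ref{thm.loop}(a).
\end{proof}

\begin{example}
Let $K=SU(d+1)$ and let $V=M^{\Sym_n}$ be the $n$-th symmetric power of
$\C^{d+1}$. Its weight spaces are one dimensional, so $X_V$ is rationally
smooth, and $H^*(X_V)$ is the ring of truncated symmetric polynomials. Thus
Theorem~\ref{thm.loop}(b) contains the fact, proved in \cite{AR} and \cite{CKW},
that this ring is a complete intersection in characteristic zero.
\end{example}

\section{Local cohomology of the nilpotent cone}\label{sect.cone}

We now prove Theorem~\ref{thm.cone}. Our notation is as follows.
\[\begin{array}{lcl}
G\supset B\supset T & & \text{a connected reductive group, a Borel subgroup,}\\
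 & & \text{and a maximal torus}\\
\g,\ \mathfrak b=\ft\oplus\fn & & \text{the Lie algebras of $G$ and $B$}\\
W,\ r,\ \nu & & \text{the Weyl group, $\dim\ft$ and $\dim\fn$}\\
A=\C[\g]^G & & \text{a polynomial ring on $f_1,\dots,f_r$, of degrees
$d_1,\dots,d_r$}\\
\fm=(f_1,\dots,f_r) & & \text{its augmentation ideal}\\
S=H^*(BT) & & \text{the symmetric algebra on $\ft^*$, placed in degree $2$.}
\end{array}\]
By \cite{Ko}, the $f_i$ form a regular sequence in $\C[\g]$ which generates the
ideal of $\cN$.

We identify a left $D$-module on $\g$ with its space of global sections. All our
$D$-modules are regular holonomic and equivariant under $G$ and under dilations.
They are graded by the eigenvalues of the Euler vector field, so that linear
functions have degree $1$, and their morphisms preserve both the grading and the
$G$-action. Hilbert series are written in the variable $q$. We use the same
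letter for a $D$-module and for the corresponding perverse sheaf. Under the
Riemann--Hilbert correspondence, local cohomology along a locally closed
embedding $\kappa$ corresponds to $\kappa_*\kappa^!$; see \cite{HTT}.

Let $\cG$ be the $D$-module direct image of the structure sheaf under
$G\times_B\mathfrak b\to\g$, and let $\cS$ be its direct image under
$G\times_B\fn\to\g$. We need the following facts from Springer theory.

\smallskip
(S1) Both $\cG$ and $\cS$ are concentrated in degree zero, and
$R\Gamma_\cN(\cG)=\cS[-r]$. Over the regular semisimple locus, $\cG$ is the
sheaf of functions on the $W$-covering $G/T\times\ft_{\rm reg}$, and the action
of $W$ extends to $\cG$ and hence to $\cS$. For a representation $\tau$ of $W$
put $\cG_\tau=(\tau\otimes\cG)^W$ and $\cS_\tau=(\tau\otimes\cS)^W$. Then
$\cG_1=\C[\g]$, the module $\cS_\sgn$ is the delta module at the origin, and
$\cS_\tau$ is simple if $\tau$ is irreducible \cite{BM,HK}.

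\smallskip
(S2) In the equivariant derived category $D^b_G(\cN)$ we have
$\Ext^*(\cS,\cS)=S\rtimes W$, where $S$ acts as $H^*_G(G\times_B\fn)$. Thus
$\Ext^*(\cS,\cS_\tau)=S\otimes\tau$, with $\tau$ in degree zero \cite{Lu3,Ri}.

\smallskip
(S3) If $\cF$ is a simple equivariant perverse sheaf on $\cN$ which is not a
summand of $\cS$, then $\Ext^*(\cS,\cF)=\Ext^*(\cF,\cS)=0$ \cite{Lu3,RR}.

\smallskip
To state the last fact, let $P\supset B$ be a parabolic subgroup with Levi
factor $L\supset T$ and Lie algebra $\fp=\fl\oplus\fu$. For an $L$-equivariant
$D$-module $\cM$ on $\fl$, there is a $G$-equivariant $D$-module on
$G\times_P\fp$ whose restriction to $\fp$ is $\C[\fp]\otimes_{\C[\fl]}\cM$. Let
$\Ind\cM$ be its direct image on $\g$. For example, $\cG=\Ind\C[\ft]$.

\smallskip
(S4) If $\cS^L_\sigma$ is the module attached to $L$ and to a representation
$\sigma$ of its Weyl group $W_L$, then $\Ind\cS^L_\sigma\cong\cS_\tau$, where
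$\tau=\Ind_{W_L}^W\sigma$ \cite{BM,Lu2}.

\begin{lem}\label{lem.induction}
Let $\cM=\cS^L_\sigma$, or let $P=B$ and $\cM=\C[\ft]$. Let $V$ be a finite
dimensional $G$-module. Put
$$E=\C[\fu]\otimes\operatorname{Sym}(\g/\fp)\otimes\det(\g/\fp),\qquad
C^{k,l}=(V\otimes\Lambda^k\fu^*\otimes\Lambda^l\fu\otimes E\otimes\cM)^L,$$
where $\g/\fp$ has degree $-1$ in $E$ and the two exterior powers have degree
$0$. Only a finite dimensional part of $E$ contributes to the $C^{k,l}$. The
graded space $(V\otimes\Ind\cM)^G$ has a finite filtration by subquotients of
the $C^{k,l}$. If their graded pieces are finite dimensional, then
$$\Hilb(V\otimes\Ind\cM)^G=\sum_{k,l}(-1)^{k+l+\dim\fu}\Hilb C^{k,l}.$$
\end{lem}

\begin{proof}
The center of $L$ acts trivially on $\cM$. Since $\g/\fp\cong\fu^*$, its weight
spaces on $E$ are finite dimensional. This proves the first assertion.

Factor $G\times_P\fp\to\g$ as a closed embedding into $G/P\times\g$ followed by
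a projection. The direct image under the embedding is a $G$-equivariant
quasi-coherent sheaf $\mathcal E$ on $G/P$. Filtering by the order of the normal
derivatives shows that its fiber is $E\otimes\cM$, as a graded $L$-module. The
direct image under the projection is the hypercohomology of the de Rham complex
$\Omega^\bullet_{G/P}\otimes\mathcal E$, shifted by $\dim\fu$. It is
concentrated in degree zero by (S1) and (S4). The fiber of $\Omega^l_{G/P}$ is
$\Lambda^l\fu$. Finally, for an equivariant quasi-coherent sheaf $\mathcal E'$
on $G/P$ with fiber $E'$,
$$(V\otimes H^k(G/P,\mathcal E'))^G=H^k(P,V\otimes E')=H^k(\fu,V\otimes E')^L.$$
The lemma follows from the hypercohomology spectral sequence and the standard
complex for the cohomology of $\fu$.
\end{proof}

\begin{prop}\label{prop.free}
Let $\tau$ be a representation of $W$ and $V$ a finite dimensional $G$-module.

\smallskip
(a) We have $\Tor^A_k(\cS_\tau,\C)=0$ for $k\ne r$, and
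$\Tor^A_r(\cS_\tau,\C)\cong\cG_\tau/\fm\cG_\tau$ as graded $G$-modules.

\smallskip
(b) The graded $A$-module $(V\otimes\cG_\tau)^G$ is free of rank
$\dim\tau\cdot\dim V^T$.

\smallskip
(c) As Laurent series in $q^{-1}$,
$$\Hilb(V\otimes\cG_\tau/\fm\cG_\tau)^G=
\Hilb(V\otimes\cS_\tau)^G\cdot\prod_{i=1}^r(q^{d_i}-1).$$
\end{prop}

\begin{proof}
(a) Local cohomology along $\cN$ is computed by the extended \v Cech complex of
$f_1,\dots,f_r$. The Koszul complex of the $f_i$ becomes acyclic when any one of
them is inverted. Hence (S1) gives
$$\cS_\tau[-r]\otimes^{\mathbf L}_A\C\;\simeq\;
R\Gamma_\cN(\cG_\tau)\otimes^{\mathbf L}_A\C\;\simeq\;
\cG_\tau\otimes^{\mathbf L}_A\C .$$
The left side lies in cohomological degrees $0,\dots,r$, and the right side in
degrees $-r,\dots,0$. So both are concentrated in degree $0$. This proves (a),
and it shows that $\Tor^A_k(\cG_\tau,\C)=0$ for $k>0$.

(b) The $A$-module $(V\otimes\cG_\tau)^G$ is a direct summand of
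$V\otimes\cG_\tau$, so its $\Tor_1$ with $\C$ vanishes. By
Lemma~\ref{lem.induction} with $\cM=\C[\ft]$, its grading is bounded below.
Hence it is free. After inverting the discriminant it becomes
$(V^T\otimes\tau\otimes\C[\ft_{\rm reg}])^W$. Since $W$ acts freely on
$\ft_{\rm reg}$, this has rank $\dim\tau\cdot\dim V^T$ over
$\C[\ft_{\rm reg}]^W$.

(c) We have $\cS_\tau=H^r_\fm(\cG_\tau)=\cG_\tau\otimes_AH^r_\fm(A)$, and
$H^r_\fm(A)$ has Hilbert series $\prod(q^{d_i}-1)^{-1}$. Now use (b).
\end{proof}

\begin{prop}\label{prop.block}
Let $Z\subset\cN$ be $G$-stable and locally closed. For each $i$ there is a
representation $\tau_i$ of $W$ such that
$$H^{r+i}_Z(\g,\cO_\g)\cong\cS_{\tau_i}\qquad\text{and}\qquad
\dim\tau_i=\dim H^i_{Z\cap\fn}(\fn,\C).$$
\end{prop}

\begin{proof}
Let $\kappa\colon Z\to\cN$ be the inclusion. The module
$\cS_1=R\Gamma_\cN(\cO_\g)[r]$ corresponds to $\mathbb D_\cN[-2\nu]$, where
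$\mathbb D$ denotes the dualizing complex. So the modules in question correspond
to the perverse cohomology sheaves ${}^pH^i(\cF)$ of
$$\cF=\kappa_*\kappa^!\cS_1=\kappa_*\mathbb D_Z[-2\nu].$$

By (S3), $D^b_G(\cN)$ is the direct sum of the triangulated subcategory $D'$
generated by the $\cS_\tau$ and the subcategory $D''$ generated by the other
simple objects. We claim that $\cF\in D'$. Let $j\colon C\to\cN$ be the
inclusion of an orbit, and $\cL$ an irreducible equivariant local system on $C$.
The endomorphism ring of $j_!\cL$ is $\C$, so this object lies in $D'$ or in
$D''$. The objects $j_!\cL$ generate $D^b_G(\cN)$, and hence those lying in
$D''$ generate $D''$. For such an object,
$$\Ext^*(j_!\cL,\cF)=\Ext^*(\cL,j^!\cF).$$
If $C\not\subset Z$ then $j^!\cF=0$. If $C\subset Z$ then $j^!\cF=j^!\cS_1$, and
the group equals $\Ext^*(j_!\cL,\cS_1)=0$. This proves the claim. By (S2) there
are no extensions of degree one between the $\cS_\tau$. Therefore
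${}^pH^i(\cF)\cong\cS_{\tau_i}$ for some $\tau_i$.

Let $\iota\colon\fn\to\cN$ be the inclusion. For any object $\cF'$ of
$D^b_G(\cN)$, adjunction gives
\begin{equation}\label{e.adjunction}
\Ext^*(\cS,\cF')=H^*_B(\fn,\iota^!\cF').
\end{equation}
For $\cF'=\cS_\tau$ this is a free $S$-module on $\dim\tau$ generators of degree
zero. Hence the ordinary cohomology $H^*(\fn,\iota^!\cS_\tau)$ is concentrated
in degree zero and has dimension $\dim\tau$. The perverse spectral sequence for
$H^*(\fn,\iota^!\cF)$ therefore collapses, and
$\dim H^i(\fn,\iota^!\cF)=\dim\tau_i$. By base change,
$$H^i(\fn,\iota^!\cF)=H^{i-2\nu}(Z\cap\fn,\mathbb D_{Z\cap\fn})
=H^i_{Z\cap\fn}(\fn,\C).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cone}]
The Koszul complex of $f_1,\dots,f_r$ is an equivariant resolution of $\cO_\cN$
by free $\cO_\g$-modules. It gives a spectral sequence of graded $G$-modules
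$$\Tor^A_k(H^l_Z(\g,\cO_\g),\C)\Longrightarrow H^{l-k}_Z(\cN,\cO_\cN).$$
By Propositions~\ref{prop.block} and~\ref{prop.free}(a), only the terms with
$k=r$ are nonzero. We obtain an isomorphism of graded $G$-modules
\begin{equation}\label{e.main}
H^i_Z(\cN,\cO_\cN)\cong\cG_{\tau_i}/\fm\cG_{\tau_i}.
\end{equation}
By Proposition~\ref{prop.free}(b), the dual of an irreducible module $V$ occurs
here with multiplicity $\dim\tau_i\cdot\dim V^T$. It occurs in $\C[G/T]$ with
multiplicity $\dim V^T$. The theorem follows, as rational $G$-modules are
semisimple.
\end{proof}

\begin{cor}\label{cor.adjoint}
If $G$ is semisimple of adjoint type and $V$ is a finite dimensional $G$-module,
then $\dim H^i(\g^e,V)=\binom ri\dim V^T$.
\end{cor}

\begin{proof}
The orbit $\mathbb O=G/G^e$ is open in $\cN$, and $G^e$ is a connected unipotent
group with Lie algebra $\g^e$ \cite{Ko}. Hence
\begin{equation}\label{e.orbit}
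(V\otimes H^i(\mathbb O,\cO))^G=H^i(G^e,V)=H^i(\g^e,V).
\end{equation}
The set $\mathbb O\cap\fn$ consists of the elements whose simple root
coordinates are all nonzero. It has the homotopy type of $(\mathbb S^1)^r$. Now
apply Theorem~\ref{thm.cone}.
\end{proof}

This completes the proofs of the four theorems in the introduction.

\section{Gradings and Poincar\'e polynomials}\label{sect.graded}

Let $G$ be semisimple of adjoint type. Take $e$ to be a sum of simple root
vectors, and let $\rho^\vee$ be the half sum of the positive coroots. We grade
representations of $\g$, and their homology and cohomology with respect to
$\g^e$, by the eigenvalues of $\rho^\vee$. The one parameter subgroup
$\rho^\vee$ acts on $e$ by dilation, so \eqref{e.orbit} preserves degrees. To
make \eqref{e.main} explicit we first identify the $\tau_i$.

\begin{prop}\label{prop.exterior}
For $Z=\mathbb O$ we have $\tau_i\cong\Lambda^i\ft$. Thus, as graded spaces,
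$$H^i(\g^e,V)\cong(V\otimes\cG_{\Lambda^i\ft}/\fm\cG_{\Lambda^i\ft})^G.$$
\end{prop}

\begin{proof}
Let $\cF$ be as in the proof of Proposition~\ref{prop.block}. By (S2) and
\eqref{e.adjunction} there is a first quadrant spectral sequence of
$S\rtimes W$-modules
$$E_2^{k,i}=S^k\otimes\tau_i\Longrightarrow\Ext^{k+i}(\cS,\cF)
=H^{k+i}_B(\mathbb O\cap\fn),$$
where $S^k$ is the part of $S$ of cohomological degree $k$. Since
$\mathbb O\cap\fn=B/G^e$, the limit is $\C$, in degree zero. The representation
$\tau_0$ is trivial, because it has dimension one and $\cS_1$ maps nontrivially
to ${}^pH^0(\cF)$.

Let $i\ge1$, and suppose that rows $0,\dots,i-1$ with the differential $d_2$
form the beginning $S\otimes\Lambda^{i-1}\ft^*\to\dots\to S$ of the Koszul
resolution of $\C$. Then $E_3^{k,l}=0$ for $l\le i-2$ and $k>0$. So the kernel
of $d_2$ on $E_2^{0,i}=\tau_i$ survives to $E_\infty$, and must be zero. The
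kernel of $d_2$ on $E_2^{2,i-1}$ is $\Lambda^i\ft^*$. It supports no later
differential and can only be hit from $E_2^{0,i}$. Hence $d_2$ maps $\tau_i$
isomorphically onto $\Lambda^i\ft^*\cong\Lambda^i\ft$. By $S$-linearity, row $i$
is the next term of the Koszul resolution, and the induction continues.
\end{proof}

In type $A$ the exterior powers are induced from parabolic subgroups, and this
gives a closed formula. Let $\binom Nj_q$ denote the Gaussian binomial
coefficient. For $0\le j\le N$ put
$$\Phi_j(z;q)=\prod_{\substack{1\le a<b\le N\\ a\le j}}
\frac{1-z_b/z_a}{1-q\,z_b/z_a}\;
\prod_{\substack{1\le a<b\le N\\ b>j}}\frac{1-z_b/z_a}{1-q^{-1}z_b/z_a}\,,$$
expanded as a power series in the ratios $z_b/z_a$ with $a<b$. We write $\CT$
for the constant term with respect to $z_1,\dots,z_N$. As in
\S\ref{sect.bundles}, let $\fa$ be the centralizer of $e$ in $\mathfrak{sl}_N$.

\begin{thm}\label{thm.graded}
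Let $V$ be a finite dimensional representation of $PGL_N$, with character
$\chi_V(z)$. Then for $0\le j\le N$,
$$\Hilb H_j(\fa,V)+\Hilb H_{j-1}(\fa,V)=
q^{\binom j2}\binom Nj_q\CT\big(\chi_V(z)\,\Phi_j(z;q)\big).$$
\end{thm}

\begin{proof}
We pass from $\mathfrak{sl}_N$ to $\mathfrak{gl}_N$. This tensors each
$\cG_\tau$ with the functions on the center, and does not change
$\cG_\tau/\fm\cG_\tau$. The sum of the $j$-th and $(j-1)$-st exterior powers of
the reflection representation of $\Sym_N$ is
$$\Lambda^j\C^N=\Ind_{\Sym_j\times\Sym_{N-j}}^{\Sym_N}(\sgn\boxtimes1).$$
Let $L=GL_j\times GL_{N-j}$ and $\cM=\cS_\sgn\boxtimes\cS_1$. By
Proposition~\ref{prop.exterior}, Proposition~\ref{prop.free}(c) and (S4),
\begin{equation}\label{e.sum}
\Hilb H^j(\fa,V)+\Hilb H^{j-1}(\fa,V)=
\Hilb(V\otimes\Ind\cM)^{GL_N}\cdot\prod_{i=1}^N(q^i-1).
\end{equation}

We evaluate the right side by Lemma~\ref{lem.induction}. Each weight
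$y=z_b/z_a$ of $\fu^*$, where $a\le j<b$, contributes the factor
$$-(1-y)(1-y^{-1})\cdot\frac1{1-qy}\cdot\frac{q^{-1}y}{1-q^{-1}y}
=q^{-1}\,\frac{1-y}{1-qy}\cdot\frac{1-y}{1-q^{-1}y}$$
to the character of $\sum(-1)^{k+l+\dim\fu}\Lambda^k\fu^*\otimes\Lambda^l\fu\otimes E$.
For a representation $V'$ of $GL_k$, Hesselink's formula \cite{He} says that
$(V'\otimes\C[\cN])^{GL_k}$ has Hilbert series
$$h(q)=\CT\Big(\chi_{V'}\prod_{1\le a<b\le k}\frac{1-z_b/z_a}{1-q\,z_b/z_a}\Big).$$
By Proposition~\ref{prop.free}(c), the Hilbert series of
$(V'\otimes\cS_1)^{GL_k}$ is $h(q)\prod_{i=1}^k(q^i-1)^{-1}$. The delta module
$\cS_\sgn$ is the symmetric algebra on $\mathfrak{gl}_k$, with its unit in
degree $-k^2$ and its generators lowering degrees by one. A symmetric algebra on
$\mathfrak{gl}_k$ is free over its invariants, with quotient $\C[\cN]$. So the
Hilbert series of $(V'\otimes\cS_\sgn)^{GL_k}$ is
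$$q^{-k^2}h(q^{-1})\prod_{i=1}^k(1-q^{-i})^{-1}
=q^{-\binom k2}h(q^{-1})\prod_{i=1}^k(q^i-1)^{-1}.$$
Multiplying these contributions, we find that \eqref{e.sum} equals
$$q^{-\binom j2-j(N-j)}\binom Nj_q\CT\big(\chi_V\,\Phi_j(z;q^{-1})\big)
=q^{-\binom j2}\binom Nj_{q^{-1}}\CT\big(\chi_V\,\Phi_j(z;q^{-1})\big).$$

Finally, $H_j(\fa,V)$ is the graded dual of $H^j(\fa,V^*)$. The latter is
isomorphic to $H^j(\fa,V)$ by the diagram automorphism, which fixes $e$ and
$\rho^\vee$. So it remains only to replace $q$ by $q^{-1}$.
\end{proof}

\begin{thm}\label{thm.poincare}
Let $N=d+1$ and write $n+s=mN$, where $0\le s<N$. Let $c_j(q)$ be the
coefficient of $(z_1\cdots z_N)^m$ in
$$(z_1+\dots+z_N)^n\,\sigma_s(z)\,\Phi_j(z;q),$$
where $\sigma_s$ is the $s$-th elementary symmetric polynomial. Then, with
$q=t^2$, the Poincar\'e polynomial of $W(n,d)$ over $\Q$ is
$$t^{\,nd+s(N-s)}\;\frac{\prod_{i=1}^n(1+t^{2i-1})}{\prod_{i=0}^d(1+t^{2i-1})}\;
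\binom Ns_q^{-1}\sum_{j=0}^Nt^{\,j(j-2)}\binom Nj_q\,c_j(q).$$
\end{thm}

\begin{proof}
The $\mathfrak{sl}_N$-module $V=M\otimes\Lambda^s\C^N$ is a representation of
$PGL_N$, and $\CT(\chi_V\Phi_j)=c_j$. Filter $\Lambda^s\C^N$ by degree. The
algebra $\fa$ acts trivially on the quotients, so coefficientwise
\begin{equation}\label{e.ineq}
\Hilb H_j(\fa,V)\le q^{-s(N-s)/2}\binom Ns_q\Hilb H_j(\fa,M).
\end{equation}
The weights of $\Lambda^s\C^N$ are the negatives of the conjugates of $\omega$,
so $\dim V^T=\binom Ns\dim M_\omega$. By Theorem~\ref{thm.lie} the two sides of
\eqref{e.ineq} agree at $q=1$. Hence they are equal.

The polynomial degree on $M$ exceeds the eigenvalue of $\rho^\vee$ by $nd/2$. A
class in $H_j$ of polynomial degree $k$ has cohomological degree $2k-j$. Now
multiply the formula of Theorem~\ref{thm.graded} by $t^{-j}$ and sum over $j$.
The left side becomes $(1+t^{-1})\sum_jt^{-j}\Hilb H_j(\fa,V)$, and the result
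follows from \eqref{e.ineq} and Proposition~\ref{prop.koszul}.
\end{proof}

\begin{example}
For $n=d=1$ we have $c_0=1+q^{-1}$, $c_1=q+q^{-1}$ and $c_2=1+q$. The formula
gives $1+t^3$, as it should, since $W(1,1)=\mathbb S^3$.
\end{example}

\end{document}
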